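\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dd}{\,d}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}

\title[One Geodesic Point on the Focal Set]{Rigidity of Constant-Scalar-Curvature Ricci Shrinkers with One Geodesic Point on the Focal Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
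\raggedbottom

\begin{abstract}
Consider a complete gradient Ricci soliton $(M^n,g,f)$ with
\[
 \Ric+\nabla^2f=\frac12g
\]
and constant scalar curvature. We show that $M$ is rigid as soon as the
second fundamental form of the focal set of $f$ vanishes at a single point.
It even suffices that this form be small at a single point, with a
threshold depending only on $n$ and on the volume radius of the focal set.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

By a \emph{shrinker} we mean a complete connected Riemannian manifold
$(M^n,g)$ together with a smooth function $f$ such that
\begin{equation}\label{eq:soliton}
 \Ric+\nabla^2f=\frac12g.
\end{equation}
Shrinkers evolve self-similarly under the Ricci flow and model its
finite-time singularities. The simplest ones are the products
\[
 N^k\times\R^m,\qquad \Ric_N=\frac12g_N,\qquad f(y,x)=\frac{|x|^2}4.
\]
In the terminology of Petersen--Wylie~\cite{PW}, these products and their
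quotients are the \emph{rigid} shrinkers. Their scalar curvature $R$ equals
$k/2$, and H.-D.~Cao has proposed that no other shrinker has constant $R$;
see~\cite{ChengZhou}.

\begin{conjecture}[Cao]\label{conj:cao}
Every shrinker with constant scalar curvature is rigid.
\end{conjecture}

Petersen--Wylie~\cite{PW} obtained rigidity when the radial curvatures
also vanish. Fern\'andez-L\'opez--Garc\'ia-R\'io~\cite{FLGR} obtained it
when $\Ric$ has constant rank, and showed that $k=2R$ is always an integer.
The conjecture was settled in dimension four by
Cheng--Zhou~\cite{ChengZhou}, and for K\"ahler metrics by
Hor\'acio--Li--Ou--Wu--Zhou~\cite{Kahler}.

Recent work has concentrated on the minimum set $M_-$ of $f$, a closed
$k$-dimensional submanifold called the \emph{focal set}.
Li--Li--Ou--Qu--Wu--Zhou~\cite{LLOQWZ} proved that $M$ is rigid if the second
fundamental form $\II$ of $M_-$ vanishes identically.
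Hor\'acio~\cite{Horacio} verified this hypothesis for $k=2,3$, and for $k=4$
under an integral condition on the Weyl tensor of $M_-$. He also
completed the proof of the conjecture in dimension five.

Our main result replaces the hypothesis $\II\equiv0$ of~\cite{LLOQWZ} by
a condition at one point. We state it for $n=k+m$ with $k,m\ge2$, since
the conjecture is known for all other values of $k$~\cite{FLGR,PW}.

\begin{theorem}[One-point focal rigidity]\label{thm:main}
Let $(M^{k+m},g,f)$ be a shrinker with $R\equiv k/2$ and $k,m\ge2$.
The following are equivalent.
\begin{enumerate}
\item[(i)] $M$ is rigid.
\item[(ii)] The second fundamental form of $M_-$ vanishes at some point.
\item[(iii)] $\nabla\Ric$ vanishes at some critical point of $f$.
\item[(iv)] The intrinsic scalar curvature of $M_-$ is at most $k/2$ at
some point.
\end{enumerate}
\end{theorem}

A condition at one point can be forced by a symmetry. This gives new
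cases of the conjecture, with no assumption on curvature or on a complex
structure.

\begin{corollary}\label{cor:symmetry}
A shrinker with constant scalar curvature is rigid if it has an isometry
whose differential at a fixed point is $-\Id$. In particular, it is
rigid if $n=2\ell$ and an $\ell$-dimensional torus acts effectively by
isometries with a fixed point.
\end{corollary}

Exact vanishing is not needed either. Let $\delta=\delta(n)\in(0,1)$ be the
constant fixed in Lemma~\ref{lem:tube}, and let $\omega_k$ be the volume of the
unit ball of $\R^k$. Call a closed Riemannian $k$-manifold
\emph{$\rho$-regular} if each of its balls of radius $s\le\rho$ has volume
at least $(1-\delta)\omega_ks^k$. Every closed manifold is $\rho$-regular
for some $\rho>0$. An upper bound for the sectional curvature and a lower
bound for the injectivity radius determine such a $\rho$.

\begin{theorem}[Pointwise focal gap]\label{thm:gap}
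For every $n$ and $\rho>0$ there is $\varepsilon=\varepsilon(n,\rho)>0$ with
the following property. Let $(M^n,g,f)$ be as in Theorem~\ref{thm:main},
and let $M_-$ be $\rho$-regular in its induced metric. If
\[
 \min_{M_-}|\II|\le\varepsilon,
\]
then $M$ is rigid.
\end{theorem}

\begin{remark}
Neither theorem assumes a bound on the curvature tensor of $M$.
We do not prove Conjecture~\ref{conj:cao} in full. The theorems show that
in a counterexample $\II$ would have no zero, and would be bounded below
everywhere in terms of the intrinsic geometry of $M_-$.
\end{remark}

The plan of excluding a leading Taylor coefficient and then invoking
analyticity is taken from~\cite{LLOQWZ}, as is the square identity
\eqref{eq:square}. There the expansion is in the normal variables only,
and the resulting identity is integrated over all of $M_-$. At a single
point we must expand in all $n$ variables, and tangential derivatives
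then enter at leading order. We apply Bochner's formula to the normal Fermi
coordinates, average over $T_pM$ with a Gaussian weight, and expand in
Hermite polynomials. The indefinite terms of lower Hermite degree cancel
exactly, and the top degree gives a sum of squares.

Section~\ref{sec:preliminaries} lists the known results that we use.
Sections~\ref{sec:leading}--\ref{sec:exclusion} contain the local argument,
and Section~\ref{sec:splitting} deduces Theorem~\ref{thm:main} and
Corollary~\ref{cor:symmetry}. Sections~\ref{sec:bounds}
and~\ref{sec:gap} prove Theorem~\ref{thm:gap}.

\section{Preliminaries}\label{sec:preliminaries}

Here we fix notation and state the results quoted from the literature.
We write $\Delta=\tr\nabla^2$ and $\Delta_f=\Delta-\nabla_{\nabla f}$.
The first lemma is assembled from~\cite{ChengZhou,FLGR}; see also
\cite[Sections~2--4]{LLOQWZ}.

\begin{lemma}[Focal structure]\label{lem:focal}
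Let $(M^{k+m},g,f)$ be a shrinker with $R\equiv k/2$ and $k,m\ge2$.
After a constant is added to $f$,
\begin{equation}\label{eq:basic}
 |\nabla f|^2=f,\qquad \Delta f=\frac m2,\qquad |\Ric|^2=\frac k4.
\end{equation}
The critical set $M_-=f^{-1}(0)$ is a closed connected $k$-dimensional
submanifold, and $r=2\sqrt f$ is the distance to it. The normal
exponential map of $M_-$ is a diffeomorphism onto $M$. It pulls the volume
measure back to the product of $dV_{M_-}$ and Lebesgue measure on the fibers.
\end{lemma}

We use this normalization of $f$ throughout. The next two formulas are
in~\cite[Sections~2--3]{Horacio}; the first also follows from
\cite[Lemma~5.1]{LLOQWZ}.

\begin{lemma}[First-order invariants]\label{lem:first}
Along $M_-$ one has
\[
 |\nabla\Ric|^2=\frac34|\II|^2,\qquad R_{M_-}=\frac k2+\frac12|\II|^2.
\]
\end{lemma}

A soliton metric is real analytic in suitable
coordinates~\cite{Kotschwar}. We shall conclude rigidity from the
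\emph{rank criterion} of~\cite{FLGR}: if a shrinker has constant scalar
curvature and $\Ric$ has constant rank, then it is rigid.

The following estimates, due to Anderson~\cite{Anderson} and
Kotschwar--Munteanu--Wang~\cite{KMW} respectively, are needed only for
Theorem~\ref{thm:gap}.

\begin{lemma}[Regularity under a Ricci bound]\label{lem:quoted}
\leavevmode
\begin{enumerate}
\item[(a)] There is $\eta=\eta(n)\in(0,1)$ with the following property. If a
complete $n$-manifold satisfies $|\Ric|\le\eta s^{-2}$ and
$\Vol B(p,s)\ge(1-\eta)\omega_ns^n$, then its $C^{1,1/2}$ harmonic radius
at $p$ is at least $\eta s$.
\item[(b)] Let $g(t)$, $0\le t\le t_0$, be a complete $n$-dimensional Ricci
flow with $|\Ric|\le\Lambda$, and suppose that $|\Rm|\le\Lambda$ on
$B_{g(0)}(x,s)$ at time $0$. Then $|\Rm|(x,t_0)\le C(n,s,\Lambda,t_0)$.
\end{enumerate}
\end{lemma}

Finally, we recall the Fischer inner product of polynomials in
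$z\in\R^n$. It makes the monomials $z^\mu$ orthogonal, with
$\|z^\mu\|^2=\mu!$. Multiplication by $z^I$ is adjoint to $\partial_I$.
Hence $\sum_I\|\partial_IP\|^2=j\|P\|^2$ when $P$ is homogeneous of degree
$j$. Let $\Delta_0$ be the Euclidean Laplacian and $\gamma$ the standard
Gaussian probability measure. The Hermite polynomials
$e^{-\Delta_0/2}z^\mu$ are orthogonal in $L^2(\gamma)$, with squared norm
$\mu!$. Therefore
\begin{equation}\label{eq:wick}
 \int PP'\dd\gamma
 =\bigl\langle e^{\Delta_0/2}P,\,e^{\Delta_0/2}P'\bigr\rangle.
\end{equation}
For homogeneous $P$, keeping only the top degree gives
\begin{equation}\label{eq:top}
 \int P^2\dd\gamma\ge\|P\|^2.
\end{equation}
For tensor-valued polynomials, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$
include the sum over components, while $|\cdot|$ is the pointwise norm.

\section{The leading coefficient at a geodesic point}\label{sec:leading}

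The next three sections are local. Let $N^k$ be a submanifold of a
Riemannian manifold $(M^{k+m},g)$, let $p\in N$, and let $r$ be the distance
to $N$. We assume that near $p$, for some $\lambda\in\R$,
\begin{equation}\label{eq:local}
 \Delta r^2=2m,\qquad \Ric=\lambda(g-Q),\qquad
 \text{where }Q=\frac12\nabla^2r^2.
\end{equation}
By Lemma~\ref{lem:focal}, this holds with $N=M_-$ and $\lambda=1/2$.

Choose normal coordinates $y$ on $N$ centered at $p$, and an orthonormal
normal frame $e_a$ that is $\nabla^\perp$-parallel along the geodesics of
$N$ issuing from $p$. The map $(x,y)\mapsto\exp_y(x^ae_a)$ defines Fermi
coordinates $z=(x,y)$. The indices $a,b,c$ refer to $x$, the indices
$\alpha,\beta$ to $y$, and $I,J$ to both. Repeated indices are summed. The
symbol $O_j$ stands for a smooth quantity that is $O(|z|^j)$. We compare $g$
with the product metric
\[
 g_0=|dx|^2+g_N.
\]

\begin{proposition}[Infinite-order splitting]\label{prop:local}
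Assume \eqref{eq:local} and $\II(p)=0$. Then $g-g_0$ vanishes to infinite
order at $p$.
\end{proposition}

The proof ends in Section~\ref{sec:exclusion}. By the Gauss lemma, $r=|x|$
and $\nabla(r^2/2)=X:=x^a\partial_a$. Thus $Q=\frac12\Lie_Xg$, and
$\operatorname{div}X=m$ says that $X\det g=0$. Consequently
\begin{equation}\label{eq:gauge}
 (g-g_0)(X,\cdot)=0,\qquad \det g=\det g_0,\qquad
 g=g_0\ \text{ on }\{x=0\}.
\end{equation}
Along $N$ we have $\nabla_{\partial_a}\partial_b=0$, and hence
\begin{equation}\label{eq:firstjet}
\begin{gathered}
 \partial_ag_{bc}=0,\qquad
 \partial_ag_{b\alpha}=g(\nabla^\perp_{\partial_\alpha}e_a,e_b),\\
 \partial_ag_{\alpha\beta}=-2g(\II(\partial_\alpha,\partial_\beta),e_a).
\end{gathered}
\end{equation}
All three vanish at $p$, so $g-g_0=O_2$.

Suppose that the proposition fails. Then for some $d\ge2$,
\begin{equation}\label{eq:leading}
 g=g_0+h+O_{d+1},\qquad
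 h=\begin{pmatrix}K&B\\B^t&T\end{pmatrix}\ne0,
\end{equation}
where $K_{ab}$, $B_{a\alpha}$, $T_{\alpha\beta}$ are homogeneous polynomials
of degree $d$ in $z$. Let $B_j$ be the part of $B$ of degree $j$ in $x$.
By \eqref{eq:gauge}, \eqref{eq:firstjet} and the choice of frame,
\begin{equation}\label{eq:h-gauge}
 x^ah_{aI}=0,\qquad \tr h=0,\qquad h(0,y)=0,\qquad
 y^\alpha(B_1)_{a\alpha}=0.
\end{equation}
Define polynomials of degree $d-1$ by
\begin{equation}\label{eq:vH}
 v_I=-\partial_Jh_{IJ},\qquad
 H^a_{IJ}=\frac12\bigl(\partial_ah_{IJ}-\partial_Ih_{aJ}-\partial_Jh_{aI}\bigr).
\end{equation}

\begin{lemma}[Linearized equations]\label{lem:linear}
One has
\begin{equation}\label{eq:hess-x}
 \nabla^2x^a=H^a+O_d,\qquad \Delta x^a=v_a+O_d,
\end{equation}
and
\begin{equation}\label{eq:linear}
 \Delta_0h_{aI}=-\partial_av_I-\partial_Iv_a,\qquad
 \Delta_0H^a_{IJ}=\partial_I\partial_Jv_a.
\end{equation}
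\end{lemma}

\begin{proof}
The components of $\nabla^2x^a$ are $-\Gamma^a_{IJ}$, and these symbols
vanish for $g_0$. This gives the first formula in \eqref{eq:hess-x}. The
second is its trace, because $\tr h=0$.

By \eqref{eq:local},
\[
 \Ric_g=\lambda\Bigl(g-\frac12\Lie_Xg\Bigr)=\lambda g_N+O_d.
\]
The coordinate formula for the Ricci tensor and $\tr h=0$ give
\[
 (\Ric_g)_{IJ}=(\Ric_{g_0})_{IJ}
 -\frac12\bigl(\Delta_0h_{IJ}+\partial_Iv_J+\partial_Jv_I\bigr)+O_{d-1}.
\]
Comparing the terms of degree $d-2$, we find
\[
 \Delta_0h_{IJ}=-\partial_Iv_J-\partial_Jv_I+S_{IJ},
\]
where $S$ is the part of degree $d-2$ of $2(\Ric_{g_N}-\lambda g_N)$. In
particular $S_{aI}=0$ and $\partial_aS_{IJ}=0$. The first equation in
\eqref{eq:linear} follows, and substitution into \eqref{eq:vH} gives the
second.
\end{proof}

\section{A Gaussian balance for the normal coordinates}\label{sec:balance}

The linear equations have many solutions, so the obstruction must be
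quadratic in $h$. We extract it from the energy excess
\[
 E=\sum_a|\nabla x^a|^2-m,
\]
which turns out to vanish to order $2d$.

\begin{lemma}[Quadratic excess]\label{lem:excess}
One has $E=E_{2d}+O_{2d+1}$, where
\begin{align}
 E_{2d}&=\frac12|K|^2+|B|^2+\int_0^1P(sx,y)\frac{ds}s,\label{eq:E2d}\\
 P&=\frac14|XK|^2+\frac12|XB-B|^2+\frac14|XT|^2.\label{eq:P}
\end{align}
Here $X$ acts on components.
\end{lemma}

\begin{proof}
Since $|X|^2=r^2$, we have $Q(X,\cdot)=g(X,\cdot)$, so $\Ric(X,\cdot)=0$.
Bochner's formula for $r^2/2$ then reads $|Q|^2=m$.

Complete the square in the metric:
\[
 g=\kappa_{ab}\theta^a\theta^b+q_{\alpha\beta}\,dy^\alpha dy^\beta,
 \qquad \theta^a=dx^a+\xi^a_\alpha\,dy^\alpha.
\]
Up to $O_{d+1}$ we have $\kappa=\Id+K$, $\xi=B$ and $q=g_N+T$. Moreover
$\Lie_X\theta^a=\theta^a+(X\xi^a_\alpha-\xi^a_\alpha)\,dy^\alpha$. In the coframe
$(\theta,dy)$, the blocks of $Q=\frac12\Lie_Xg$ are therefore
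\[
 \kappa+\frac12X\kappa,\qquad \frac12\kappa(X\xi-\xi),\qquad \frac12Xq.
\]
With norms taken with respect to $\kappa$ and $q$, the equation $|Q|^2=m$
becomes
\begin{equation}\label{eq:square}
 -X\log\det\kappa=\frac14|X\kappa|^2+\frac12|X\xi-\xi|^2+\frac14|Xq|^2.
\end{equation}
This is a coordinate form of \cite[Lemmas~4.1 and~4.2]{LLOQWZ}. The right
side is $P+O_{2d+1}$, and $\kappa(0,y)=\Id$. Thus
\[
 -\log\det\kappa=\int_0^1P(sx,y)\frac{ds}s+O_{2d+1}.
\]
Finally, $dx^a=\theta^a-\xi^a_\alpha dy^\alpha$ gives
$E=\tr\kappa^{-1}-m+q^{\alpha\beta}\xi^a_\alpha\xi^a_\beta$, and
\[
 \tr\kappa^{-1}-m=-\log\det\kappa+\frac12|\kappa-\Id|^2
 +O(|\kappa-\Id|^3).
\]
Together these prove \eqref{eq:E2d}.
\end{proof}

\begin{lemma}[Gaussian balance]\label{lem:balance}
One has
\begin{equation}\label{eq:v-relations}
 x^av_a=0,\qquad \partial_av_a=0,
\end{equation}
and
\begin{equation}\label{eq:balance}
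 \int\Bigl((d+1)E_{2d}-|H|^2+h_{aI}\,\partial_Iv_a\Bigr)\dd\gamma=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $V^a=\Delta x^a$. The equation $\Delta|x|^2=2m$ is the exact relation
\begin{equation}\label{eq:xV}
 x^aV^a=-E.
\end{equation}
Since $\Lie_Xdx^a=dx^a$, for each $a$ we have
\[
 Q(\nabla x^a,\nabla x^a)=-\frac12(\Lie_Xg^{-1})(dx^a,dx^a)
 =|\nabla x^a|^2-\frac12X|\nabla x^a|^2.
\]
Hence $\sum_a\Ric(\nabla x^a,\nabla x^a)=\frac\lambda2XE$. Summing Bochner's
formula over the functions $x^a$, we get
\[
 \frac12\Delta E=\sum_a|\nabla^2x^a|^2+g^{aI}\partial_IV^a+\frac\lambda2XE.
\]
Now $g^{aI}=\delta^{aI}-h_{aI}+O_{d+1}$ and $XE=O_{2d}$. By
Lemmas~\ref{lem:linear} and~\ref{lem:excess},
\begin{equation}\label{eq:divV}
 \partial_aV^a=\frac12\Delta_0E_{2d}-|H|^2+h_{aI}\,\partial_Iv_a+O_{2d-1}.
\end{equation}
The terms of degree $d$ in \eqref{eq:xV} and of degree $d-2$ in
\eqref{eq:divV} give \eqref{eq:v-relations}.

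Let $\widehat V^a$ be the Taylor term of $V^a$ of degree $2d-1$. Gaussian
integration by parts, \eqref{eq:xV} and Euler's identity give
\begin{gather*}
 \int\partial_a\widehat V^a\dd\gamma=\int x^a\widehat V^a\dd\gamma
 =-\int E_{2d}\dd\gamma,\\
 \int\Delta_0E_{2d}\dd\gamma=2d\int E_{2d}\dd\gamma.
\end{gather*}
Integrating the terms of degree $2d-2$ in \eqref{eq:divV} now yields
\eqref{eq:balance}.
\end{proof}

\section{Exclusion of the leading coefficient}\label{sec:exclusion}

We show that the left side of \eqref{eq:balance} is positive unless $h=0$.
By \eqref{eq:E2d}, it equals $(d+1)\mathcal P+\mathcal G$, where
\begin{align*}
 \mathcal P&=\int_0^1\int P(sx,y)\dd\gamma\,\frac{ds}s,\\
 \mathcal G&=\int\Bigl((d+1)\bigl(\tfrac12|K|^2+|B|^2\bigr)
       -|H|^2+h_{aI}\,\partial_Iv_a\Bigr)\dd\gamma.
\end{align*}
The polynomials $h$ and $H$ need not be harmonic, so they may have
Hermite components of lower degree. The first lemma shows that these
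can be discarded from $\mathcal G$.

\begin{lemma}[Cancellation in lower Hermite degrees]\label{lem:lower}
One has
\[
 \mathcal G\ge(d+1)\Bigl(\frac12\|K\|^2+\|B\|^2\Bigr)-\|H\|^2.
\]
\end{lemma}

\begin{proof}
Evaluate $\mathcal G$ by \eqref{eq:wick}, using that polynomials of
different degrees are Fischer orthogonal. The leading terms of
$e^{\Delta_0/2}h$ and $e^{\Delta_0/2}H$ are $h$ and $H$, while
$e^{\Delta_0/2}\partial_Iv_a$ has no term of degree $d$. So the top degree
contributes the right side of the lemma.

For $1\le i\le d/2$, put
\[
 w=\frac{\Delta_0^{i-1}v}{2^i\,i!},\qquad \ell=d+1-2i,\qquad
 \sigma=\sum_a\|w_a\|^2.
\]
The field $w$ is homogeneous of degree $\ell$. By \eqref{eq:linear},
\[
\begin{aligned}
 e^{\Delta_0/2}h_{aI}\quad&\text{has the term}\quad
   -\partial_aw_I-\partial_Iw_a&&\text{in degree }\ell-1,\\
 e^{\Delta_0/2}\partial_Iv_a\quad&\text{has the term}\quad
   2i\,\partial_Iw_a&&\text{in degree }\ell-1,\\
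 e^{\Delta_0/2}H^a_{IJ}\quad&\text{has the term}\quad
   \partial_I\partial_Jw_a&&\text{in degree }\ell-2.
\end{aligned}
\]
As $i$ varies, these are all the remaining terms.

The identity $\Delta_0(x^aU_a)=x^a\Delta_0U_a+2\partial_aU_a$ shows that
$\Delta_0$ preserves the pair of conditions \eqref{eq:v-relations}.
Thus $x^aw_a=0$. Differentiating gives $x^a\partial_bw_a=-w_b$ and
$x^a\partial_\alpha w_a=0$. Since $x^a$ is adjoint to $\partial_a$,
\[
 \langle\partial_aw_b,\partial_bw_a\rangle=-\sigma,\qquad
 \langle\partial_aw_\alpha,\partial_\alpha w_a\rangle=0.
\]
Also $\sum_{a,I}\|\partial_Iw_a\|^2=\ell\sigma$. The contributions of the
index $i$ to the integrals of $\frac12|K|^2+|B|^2$, of $|H|^2$, and of
$h_{aI}\partial_Iv_a$ are therefore, respectively,
\[
 (\ell-1)\sigma+\sum_{a,\alpha}\|\partial_aw_\alpha\|^2,\qquad
 \ell(\ell-1)\sigma,\qquad -2i(\ell-1)\sigma.
\]
Its contribution to $\mathcal G$ is
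\[
 (d+1-\ell-2i)(\ell-1)\sigma+(d+1)\sum_{a,\alpha}\|\partial_aw_\alpha\|^2.
\]
The first term is zero by the definition of $\ell$, and the second is
nonnegative.
\end{proof}

For the top degree, note that a homogeneous polynomial $U$ of degree $d$
satisfies
\[
 \sum_a\|\partial_aU\|^2=\langle U,XU\rangle,\qquad
 \sum_\alpha\|\partial_\alpha U\|^2=\langle U,(d-X)U\rangle.
\]
We set
\[
 \mathcal D=\langle K,XK\rangle+\langle T,XT\rangle,\qquad
 \Omega_{a\alpha\beta}
 =\frac12(\partial_\alpha B_{a\beta}-\partial_\beta B_{a\alpha}).
\]

\begin{lemma}[The top Hermite degree]\label{lem:topdegree}
One has
\[
 \|H\|^2=(d+1)\Bigl(\frac12\|K\|^2+\|B\|^2\Bigr)
 +\frac14\mathcal D-\|\Omega\|^2.
\]
\end{lemma}

\begin{proof}
As in the preceding proof, $x^ah_{aI}=0$ implies
\begin{gather*}
 \langle\partial_aK_{bc},\partial_bK_{ac}\rangle=-\|K\|^2,\qquad
 \langle\partial_aB_{b\alpha},\partial_bB_{a\alpha}\rangle=-\|B\|^2,\\
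 \langle\partial_aT_{\alpha\beta},\partial_\alpha B_{a\beta}\rangle=0.
\end{gather*}
The blocks of $H$ are
\begin{align*}
 H^a_{bc}&=\tfrac12(\partial_aK_{bc}-\partial_bK_{ac}-\partial_cK_{ab}),\\
 H^a_{b\alpha}&=\tfrac12(\partial_aB_{b\alpha}-\partial_bB_{a\alpha})
                -\tfrac12\partial_\alpha K_{ab},\\
 H^a_{\alpha\beta}&=\tfrac12\partial_aT_{\alpha\beta}
   -\tfrac12(\partial_\alpha B_{a\beta}+\partial_\beta B_{a\alpha}).
\end{align*}
In the second line, one term is skew and the other symmetric in $a,b$,
so they are orthogonal. Summing over all indices, we obtain
\begin{align*}
 \sum\|H^a_{bc}\|^2&=\tfrac14\langle K,(3X+2)K\rangle,\\
 2\sum\|H^a_{b\alpha}\|^2&=\langle B,(X+1)B\rangle
                         +\tfrac12\langle K,(d-X)K\rangle,\\
 \sum\|H^a_{\alpha\beta}\|^2&=\tfrac14\langle T,XT\rangle
                         +\langle B,(d-X)B\rangle-\|\Omega\|^2.
\end{align*}
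The lemma is the sum of these three lines.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $U=\sum_{j\ge1}U_j$ be homogeneous, with $U_j$ of degree $j$ in $x$.
Applying \eqref{eq:top} to $U(sx,y)$ gives
\[
 \int_0^1\int|U(sx,y)|^2\dd\gamma\,\frac{ds}s
 \ge\sum_{j\ge1}\frac{\|U_j\|^2}{2j}.
\]
Since $h(0,y)=0$, this applies to the three terms of \eqref{eq:P}, and
\[
 \mathcal P\ge\frac18\mathcal D+\sum_{j\ge1}\frac{(j-1)^2}{4j}\|B_j\|^2.
\]
Lemmas~\ref{lem:lower} and~\ref{lem:topdegree} give
$\mathcal G\ge\|\Omega\|^2-\frac14\mathcal D$. The balance
$(d+1)\mathcal P+\mathcal G=0$ therefore implies
\begin{equation}\label{eq:final}
 \frac{d-1}8\,\mathcal D
 +(d+1)\sum_{j\ge1}\frac{(j-1)^2}{4j}\|B_j\|^2+\|\Omega\|^2\le0.
\end{equation}
As $d\ge2$, we conclude that $\mathcal D=0$, $B=B_1$ and $\Omega=0$.
The first equality says that $K$ and $T$ do not depend on $x$, so they
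vanish by \eqref{eq:h-gauge}. The polynomial $B=B_1$ has degree $d-1$ in
$y$ and satisfies $y^\alpha B_{a\alpha}=0$. Hence
\[
 0=2y^\alpha\Omega_{a\alpha\beta}=(d-1)B_{a\beta}+B_{a\beta},
\]
and $B=0$ as well. This contradicts $h\ne0$.
\end{proof}

\begin{remark}
Completeness, compactness of $N$ and the sign of $\lambda$ played no
role. Proposition~\ref{prop:local} thus also covers expanding solitons
and Ricci-flat metrics that satisfy \eqref{eq:local}.
\end{remark}

\section{Analytic continuation and rigidity}\label{sec:splitting}

We now pass from the Taylor series at one point to the whole manifold.
The tensor that we continue analytically is $\nabla\Ric$, so the Fermi
coordinates need not be analytic.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (ii), (iii) and (iv) are equivalent by Lemma~\ref{lem:first},
and they hold on a rigid shrinker. Assume that $\II(p)=0$. By
Proposition~\ref{prop:local}, $g$ and $g_0$ have the same Taylor series
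at $p$. The Hessian of $f=|x|^2/4$ with respect to $g_0$ is
$g_0$-parallel. Hence $\nabla\Ric=-\nabla^3f$, computed with $g$, vanishes
to infinite order at $p$. This property does not depend on the chart.
Since $g$ is analytic and $M$ is connected, $\nabla\Ric\equiv0$. In
particular $\Ric$ has constant rank, and the rank criterion gives (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:symmetry}]
We may assume $k,m\ge2$. Let $\iota$ be an isometry with $\iota(p)=p$ and
$d\iota_p=-\Id$. The function $\frac12(f+f\circ\iota)$ also satisfies
\eqref{eq:soliton}, and $p$ is one of its critical points. The tensor
$\nabla\Ric$ has odd order and is $\iota$-invariant, so it vanishes at $p$.
Theorem~\ref{thm:main}, applied with the new potential, shows that $\Ric$ is
parallel. Thus $(M,g,f)$ is rigid. In the second statement, the isotropy
representation at the fixed point is faithful. Its image is a maximal torus
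of $SO(2\ell)$ and so contains $-\Id$.
\end{proof}

\section{Curvature bounds from the focal set}\label{sec:bounds}

Theorem~\ref{thm:gap} will be proved by compactness. For this we must turn
intrinsic information on $M_-$ into bounds for $M$. The link is an explicit
solution of the heat equation that concentrates on $M_-$.

\begin{lemma}[Bounded geometry on tubes]\label{lem:tube}
The constant $\delta(n)$ can be chosen so that the following holds.
Let $M$ be as in Theorem~\ref{thm:main}, with $M_-$ $\rho$-regular. Then
$\Vol B(p,1)\ge c(n,\rho)>0$ for every $p\in M_-$, and
\[
 |\nabla^j\Rm|\le C(n,\rho,A,j)\quad\text{on }\{r\le A\}
\]
for all $A\ge1$ and $j\ge0$.
\end{lemma}

\begin{proof}
Fix $p\in M_-$ and put $\psi=d_g(p,\cdot)^2$. Since $|\Ric|^2\le n/4$,
Laplacian comparison gives $\Delta\psi\le2n+b\psi$ in the sense of
distributions, for some $b=b(n)>0$. Set
\[
 G_\tau=\Bigl(4\pi\,\frac{e^{b\tau}-1}b\Bigr)^{-n/2}
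        \exp\Bigl(-\frac{b\psi}{4(1-e^{-b\tau})}\Bigr),\qquad
 W_s=\frac{e^{-r^2/4s}}{(4\pi s)^{m/2}}.
\]
Using $|\nabla\psi|^2=4\psi$, one checks that
$\partial_\tau G_\tau\le\Delta G_\tau$. By Lemma~\ref{lem:focal},
$\partial_sW_s=\Delta W_s$, and $W_s\,dV_g\to dV_{M_-}$ as $s\downarrow0$.
Thus $\int_MG_\tau W_{t-\tau}$ is nonincreasing for $0<\tau<t$. The
integration by parts is justified by the Gaussian decay. Comparing with the
limit $\tau\uparrow t$, we get
\[
 \int_MG_\tau\dd V_g\ge\bigl(4\pi(t-\tau)\bigr)^{m/2}
 \int_{M_-}G_t\dd V_{M_-}.
\]
Ambient distances are at most intrinsic ones, so $\rho$-regularity gives
\[
 (4\pi t)^{m/2}\int_{M_-}G_t\dd V_{M_-}\ge1-\delta-o(1)
 \qquad(t\to0),
\]
with an error depending only on $n$, $\rho$ and $t$. Taking
$\tau=\delta t/n$, we obtain
\begin{equation}\label{eq:density}
 \int_MG_\tau\dd V_g\ge1-2\delta\qquad
 \text{for }\tau\le\tau_0(n,\rho,\delta).
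\end{equation}

Let $\eta$ be as in Lemma~\ref{lem:quoted}(a). If
$\Vol B(p,\sqrt\tau)\le(1-\eta)\omega_n\tau^{n/2}$, then the Bishop--Gromov
inequality gives
\[
 \int_MG_\tau\dd V_g\le1-\eta a_n+o(1),\qquad
 a_n=\frac{\omega_n}{2(4\pi)^{n/2}}\int_1^\infty s^{n+1}e^{-s^2/4}\dd s,
\]
as $\tau\to0$. We fix $\delta=\eta a_n/3$. For a small $\tau=\tau(n,\rho)$
the last inequality contradicts \eqref{eq:density}. Hence
$\Vol B(p,\sqrt\tau)>(1-\eta)\omega_n\tau^{n/2}$, which proves the volume
bound. By Lemma~\ref{lem:quoted}(a), the harmonic radius at $p$ is bounded
below. In harmonic coordinates, Schauder estimates applied in turn to
$\Delta f=m/2$ and $\Ric=\frac12g-\nabla^2f$ bound $g$ in $C^{2,1/2}$.
Since $p$ was arbitrary, $|\Rm|\le\Lambda$ on $\{r\le2s_0\}$, where
$\Lambda$ and $s_0\in(0,1)$ depend only on $n$ and $\rho$.

To enlarge the tube, let $\varphi_t$ be the dilation of the normal bundle by
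$(1-t)^{-1/2}$. This family is generated by $\nabla f/(1-t)$, so
$g(t)=(1-t)\varphi_t^*g$ is a Ricci flow for $t<1$. It satisfies
$|\Ric|=\sqrt k/(2-2t)$. Choose $t_0$ with $(1-t_0)^{-1/2}s_0=A$.
Lemma~\ref{lem:quoted}(b) bounds the curvature of $g(t_0)$ on
$\{r\le s_0\}$, and hence that of $g$ on $\{r\le A\}$. Shi's local
estimates for the same flow bound the derivatives.
\end{proof}

\section{The pointwise gap}\label{sec:gap}

It remains to show that nonrigid shrinkers of constant scalar curvature
cannot converge to a product $N\times\R^m$. Isolation theorems of this
type, with no assumption on $R$, were proved for round cylinders by
Li--Wang~\cite{LiWang} and Colding--Minicozzi~\cite{CM}. For other
cross-sections see Li--Zhang~\cite{LiZhang} and Fang--Li~\cite{FangLi}.
We include a direct proof of the case that we need. The use of almost
linear eigenfunctions of $\Delta_f$ follows~\cite{CM}.

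Let $\nu$ be the probability measure proportional to $e^{-f}dV_g$, and put
$\phi=f-m/2$, so that $\Delta_f\phi=-\phi$. All integrals in this section are
taken with respect to $\nu$. The operator $-\Delta_f$ has discrete
spectrum $0=\mu_0<\mu_1\le\cdots$ on $L^2(\nu)$~\cite{ChengZhouSpectrum}.
Let $L=\Delta_f+2\mathring R$ act on symmetric two-tensors, where
$\mathring R$ is the usual action of the curvature tensor, with
$\mathring Rg=\Ric$. By~\cite{CM},
\begin{equation}\label{eq:commute}
 L\nabla^2u=\nabla^2(\Delta_fu+u).
\end{equation}

\begin{lemma}[Moments of an eigenfunction]\label{lem:moments}
Let $u\in W^{1,2}(\nu)$ satisfy $\Delta_fu=-\mu u$ and $\int u^2=1$. Then
$\int fu^2\le m+4\mu$, and
\begin{align}
 \int|\nabla^2u|^2&=\mu\bigl(\mu-\tfrac12\bigr),\label{eq:moment0}\\
 \int\phi|\nabla^2u|^2&=(\mu-1)\bigl(\mu-\tfrac12\bigr)\int\phi u^2.
 \label{eq:moment1}
\end{align}
\end{lemma}

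\begin{proof}
For compactly supported $\zeta$,
\[
 \int\phi\zeta^2=2\int\zeta\,g(\nabla f,\nabla\zeta)
 \le\frac12\int f\zeta^2+2\int|\nabla\zeta|^2.
\]
The first assertion follows by approximation.

Now let $F_0,F_1\ge0$ be smooth, with $\frac12\Delta_fF_0=F_1-cF_0$ for a
constant $c$ and $\int(1+f)F_0<\infty$. Test this equation against
$\chi(f/s)$ and $f\chi(f/s)$, where $\chi$ is a nonincreasing cutoff equal
to $1$ on $[0,1]$. By \eqref{eq:basic}, the terms containing derivatives
of $\chi$ are bounded by $C\int_{\{f\ge s\}}(1+f)F_0$. Letting $s\to\infty$
shows that $\int(1+f)F_1<\infty$ and
\[
 \int F_1=c\int F_0,\qquad
 \int\phi F_1=\bigl(c-\tfrac12\bigr)\int\phi F_0.
\]
Apply this successively to the two equations
\[
 \tfrac12\Delta_fu^2=|\nabla u|^2-\mu u^2,\qquad
 \tfrac12\Delta_f|\nabla u|^2
 =|\nabla^2u|^2-\bigl(\mu-\tfrac12\bigr)|\nabla u|^2.
\]
The result is \eqref{eq:moment0} and \eqref{eq:moment1}.
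\end{proof}

\begin{lemma}[Eigentensors on a product]\label{lem:product}
On a rigid shrinker $N\times\R^m$, every smooth $U\in L^2(\nu)$ with
$LU=\frac12U$ satisfies $\int\phi|U|^2\ge0$.
\end{lemma}

\begin{proof}
Here $L=L_N+\Delta_x-\frac12x\cdot\nabla_x$, where $L_N$ is a self-adjoint
elliptic operator, bounded above, on the bundle
$\operatorname{Sym}^2(T^*N\oplus\R^m)$ over the closed manifold $N$. Expand
$U=\sum_jU_j$ in the Hermite polynomials of the weight $e^{-|x|^2/4}$, with
$U_j$ of degree $j$ in $x$. Then $L_NU_j=\frac{1+j}2U_j$. So the sum is
finite, and its terms are orthogonal on each slice $N\times\{x\}$. Since
$\phi$ depends only on $x$, and $x\cdot\nabla_xU_j-jU_j$ has degree less
than $j$,
\[
 \int\phi|U|^2=\sum_j\int\phi|U_j|^2
 =\sum_j\int\frac12\,x\cdot\nabla_x|U_j|^2=\sum_jj\int|U_j|^2\ge0.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose that the theorem fails. Then there are nonrigid shrinkers
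$(M_i,g_i,f_i)$, with the same $k$ and $m$, whose focal sets are
$\rho$-regular and contain points $p_i$ with $|\II|(p_i)\to0$.
Passing to a cover does not decrease the volume of balls, so we may take
the $M_i$ simply connected.

By Lemma~\ref{lem:tube}, a subsequence of $(M_i,g_i,f_i,p_i)$ converges
smoothly to a shrinker $(M,g,f,p)$ with $R\equiv k/2$ and $f(p)=0$.
Lemma~\ref{lem:first} gives $\nabla\Ric(p)=0$, so $M$ is rigid by
Theorem~\ref{thm:main}. For each $A>0$, the compact domain $\{f\le A\}$ has
regular boundary. It is therefore the smooth limit of components of the
sets $\{f_i\le A\}$. By Lemma~\ref{lem:focal}, these sets are connected
deformation retracts of the $M_i$, and likewise for $M$. Hence $M$ is simply
connected, and $M=N\times\R^m$ with $f=|x|^2/4$. Lemma~\ref{lem:focal} also
shows that $\nu_i\{f_i\le A\}=\nu\{f\le A\}$, so $\nu_i\to\nu$ smoothly on
compact sets.

Write $\mu^{(i)}=\mu_m(M_i)$. By \eqref{eq:moment0}, every nonzero
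eigenvalue is at least $1/2$. Using cutoffs of $1,x^1,\dots,x^m$ in the
min--max principle, we see that $\mu^{(i)}\to1/2$. If $\mu^{(i)}=1/2$,
then \eqref{eq:moment0} provides $m$ independent parallel vector fields
on $M_i$, so $\Ric$ has rank at most $k$. Its rank is at least
$R^2/|\Ric|^2=k$, and the rank criterion makes $M_i$ rigid. Thus
$\mu^{(i)}>1/2$ for all $i$.

Let $u_i$ be a unit eigenfunction for $\mu^{(i)}$. The integrals
$\int f_iu_i^2$ are bounded, so no $L^2$ mass escapes to infinity. By
elliptic estimates, a subsequence converges smoothly to a unit eigenfunction
$u\in W^{1,2}(\nu)$ with eigenvalue $1/2$. By \eqref{eq:moment0}, $u$ is a
linear function of $x$, and a direct computation gives $\int\phi u^2=1$.
Fatou's lemma, applied to $f_iu_i^2$, yields
$\liminf\int\phi_iu_i^2\ge1$.

Normalize the Hessians by
$U_i=\nabla^2u_i\big/\bigl(\int|\nabla^2u_i|^2\bigr)^{1/2}$.
Lemma~\ref{lem:moments} gives
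\[
 \limsup_{i\to\infty}\int\phi_i|U_i|^2
 =\limsup_{i\to\infty}\frac{\mu^{(i)}-1}{\mu^{(i)}}\int\phi_iu_i^2\le-1.
\]
In particular $\int f_i|U_i|^2$ is bounded, so again no mass escapes. By
\eqref{eq:commute}, $LU_i=(1-\mu^{(i)})U_i$. A subsequence therefore
converges smoothly to a tensor $U$ on $N\times\R^m$ with
\[
 LU=\frac12U,\qquad \int|U|^2=1,\qquad \int\phi|U|^2\le-1,
\]
the last inequality by Fatou's lemma. This contradicts
Lemma~\ref{lem:product}.
\end{proof}

\begin{remark}
If $\II(p)\ne0$, then $d=1$, the coefficient of $\mathcal D$ in
\eqref{eq:final} is zero, and \eqref{eq:balance} holds for every trace-free
value of $\II(p)$. The same degeneracy appears in
\cite[Remark~8.1]{LLOQWZ}. By Theorem~\ref{thm:main}, what remains of
Conjecture~\ref{conj:cao} is to find one point of $M_-$ at which the
intrinsic scalar curvature does not exceed that of $M$.
\end{remark}

\end{document}
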